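\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\rad}{\operatorname{rad}}

\title{On the fundamental gap of the $p$-Laplacian:\\ the sharp planar asymptotics and a critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the difference between the first two Dirichlet eigenvalues of the $p$-Laplacian in a bounded convex domain $\Omega\subset\R^N$. For $N=2$ and \textit{every} $p>1$, we find the optimal order of the lower bound for this difference in terms of the width and the diameter. We also compute the best constant in the limit of thin domains and show that it is delivered by rectangles. For $p=2$ it is the constant $3\pi^2$ of Andrews and Clutterbuck. The law changes at $p=3/2$: below this value the low spectrum is governed by the one-dimensional $(2p-1)$-Laplacian instead of a linear operator. For any $N\ge2$, we prove that the known lower bound $c\,r^{2-p}D^{-2}$, where $r$ is the inradius and $D$ is the diameter, has the optimal order if and only if $p>1+1/N$.
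\end{abstract}

\section{Introduction}\label{sec:intro}

This work is concerned with the distance between the two lowest eigenvalues of the problem
\begin{equation}\label{eq:P}\tag{$\mathcal{P}$}
\left\{
\begin{aligned}
-\Delta_p u&=\lambda|u|^{p-2}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $1<p<\infty$ and $\Omega\subset\R^N$, $N\ge2$, is a bounded \textit{convex} domain. We denote by $D$, $w$, and $r$ the diameter, the minimal width, and the inradius of $\Omega$, respectively.

Let $\mathcal R(u)=\|\nabla u\|_p^p/\|u\|_p^p$. The first two eigenvalues of \eqref{eq:P} are
\begin{equation}\label{eq:l12}
\lambda_1(\Omega)=\min_u\mathcal R(u),
\qquad
\lambda_2(\Omega)=\min_{u_1u_2=0}\max\{\mathcal R(u_1),\mathcal R(u_2)\},
\end{equation}
where $u,u_1,u_2$ are nonzero nonnegative functions from $W_0^{1,p}(\Omega)$. The second formula follows from the mountain pass characterization of \cite{CFG}, and its minimum is attained by the positive and negative parts of a second eigenfunction. The \textit{fundamental gap} of $\Omega$ is
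$$
\gap(\Omega):=\lambda_2(\Omega)-\lambda_1(\Omega)>0.
$$
The eigenvalues of the interval $(0,1)$ are $j^p\Lambda_p$, $j\in\mathbb N$, where
$$
\Lambda_p:=(p-1)\pi_p^p,\qquad \pi_p:=\frac{2\pi}{p\sin(\pi/p)}.
$$
We write $a\asymp b$ if $a/b$ stays between two positive constants which depend only on $p$ and $N$. For instance, $\lambda_1(\Omega)\asymp\lambda_2(\Omega)\asymp r^{-p}$: the lower bound can be found in \cite{Brasco}, and the upper bound is obtained by inscribing two disjoint balls.

\subsection{Linear case $p=2$}

The fundamental gap conjecture, which goes back to \cite{vdB}, asserts that
\begin{equation}\label{eq:AC}
\gap(\Omega)\ge 3\pi^2D^{-2}.
\end{equation}
The correct order $D^{-2}$ was obtained in \cite{SWYY}, the one-dimensional version with a convex potential was proved by Lavine \cite{Lavine}, and the full conjecture by Andrews and Clutterbuck \cite{AC}. The inequality \eqref{eq:AC} is strict, and its constant can be approached only when $w/D\to0$, see \cite{ABF}; thin rectangles do approach it. In the plane, Jerison \cite{Jerison} and Grieser and Jerison \cite{GJ} introduced a length scale of $\Omega$ on which the low spectrum is described by a one-dimensional Schr\"odinger operator.

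\subsection{Nonlinear case $p\neq2$}

The two-point estimate behind \eqref{eq:AC} has a natural nonlinear counterpart, but the latter fails for every $p\neq2$ when $N\ge2$, see \cite{Chen}. On an interval, the problem was solved by Chen and Hauer. We state their result with the exponent $q$, as it will be applied with $q\ne p$ in general.

\begin{theorem}[{\cite[Theorem~1.1]{CH}; \cite{Lavine} for $q=2$}]\label{thm:CH}
Let $1<q<\infty$, let $I$ be a bounded interval, and let $V\in C(\overline I)$ be convex. Then the first two Dirichlet eigenvalues of $-(|\psi'|^{q-2}\psi')'+V|\psi|^{q-2}\psi=\mu|\psi|^{q-2}\psi$ in $I$ differ by at least $(2^q-1)\Lambda_q|I|^{-q}$.
\end{theorem}

For $N\ge2$, the first estimates appeared in \cite{YZ1}. To our knowledge, the best available bound is
\begin{equation}\label{eq:known}
\gap(\Omega)\ge c(p,N)\,r^{-p}\Big(\frac rD\Big)^{2},
\end{equation}
proved by Chen and Hauer \cite{CH} for $p\ge2$ and by Yessirkegenov and Zhangirbayev \cite{YZ2} for $1<p<2$. The diameter alone does not capture the behavior of the gap: it is shown in \cite{CH} that, along a family of collapsing domains, $D^p\gap(\Omega)$ tends to $0$ if $p<2$ and to $\infty$ if $p>2$. The same work proves that the infimum of $D^p\gap(\Omega)$ tends to $3\pi^2$ as $p\searrow2$. For $p>2$, two terms of the expansion of the \textit{first} eigenvalue of a thin \textit{product} domain were found by Chen \cite{Chen}.

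These results leave two questions open. Is the order in \eqref{eq:known} optimal for all $p$? What replaces $3\pi^2$ for thin convex domains when $p\neq2$ is fixed? We answer the first question in every dimension, and the second one in the plane.

\section{Main results}\label{sec:main}

\subsection{Sharp bound in the plane}

For $\eps\in(0,1]$, we set
\begin{equation}\label{eq:Psi}
q:=\min\{2,\,2p-1\},
\qquad
\Psi(\eps):=
\begin{cases}
\eps^q&\text{if }p\neq3/2,\\
\eps^2\log(e/\eps)&\text{if }p=3/2.
\end{cases}
\end{equation}
With $\Gamma$ standing for the Euler function, we also define
\begin{equation}\label{eq:Kp}
K_p:=
\begin{cases}
p\,\pi_p^{p-3}\,\Gamma(3/p)\,\Gamma(2-3/p)&\text{if }p>3/2,\\[1mm]
p^2\pi_p^{-p}&\text{if }p=3/2,\\[1mm]
\dfrac{p^2\sqrt\pi\;\Gamma(3/2-p)}{2(2p-1)\Lambda_p\,\Gamma(2-p)}&\text{if }p<3/2,
\end{cases}
\qquad
a_p:=\Big(\frac qp\Big)^qK_p.
\end{equation}

\begin{theorem}\label{thm:sharp}
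Let $N=2$ and $1<p<\infty$. Then
\begin{equation}\label{eq:sharp}
\gap(\Omega)\ge\big(C_p+o(1)\big)\,w^{-p}\,\Psi\Big(\frac wD\Big)
\quad\text{as }\frac wD\to0,
\qquad C_p:=a_p(2^q-1)\Lambda_q,
\end{equation}
uniformly over all bounded convex domains. The constant $C_p$ is the best possible. More precisely,
\begin{equation}\label{eq:rect}
\lambda_j\big((0,\ell)\times(0,1)\big)=\Lambda_p+\big(a_p\,j^q\Lambda_q+o(1)\big)\Psi(1/\ell)
\quad\text{as }\ell\to\infty,\quad j=1,2.
\end{equation}
\end{theorem}

For example, $C_2=3\pi^2$ and $C_3=4\pi^2$. For $j=1$ and $p>2$, the expansion \eqref{eq:rect} is due to \cite{Chen}.

\begin{remark}
The term $o(1)$ in \eqref{eq:sharp} cannot be dropped for all $p$. Indeed, $C_p\to\infty$ as $p\to3/2$, $p\neq3/2$, whereas the gap of a fixed disk remains bounded.
\end{remark}

\subsection{Size of the gap of an arbitrary planar domain}

Let $N=2$ and rotate $\Omega$ so that it lies in a horizontal strip of width $w$. Let $L\in[w,D]$ be the number for which
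\begin{equation}\label{eq:L}
\Big|\Big\{x\in\R:\ \big|\{y:(x,y)\in\overline\Omega\}\big|\ge w\big(1-\Psi(w/L)\big)\Big\}\cap J\Big|=L,
\end{equation}
where $J$ is the projection of $\overline\Omega$ onto the $x$-axis. We verify in Section~\ref{sec:reduction} that $L$ is well defined. For $p=2$, it is the length scale of \cite{Jerison,GJ}.

\begin{theorem}\label{thm:size}
Let $N=2$ and $1<p<\infty$. Then every bounded convex domain satisfies
$$
\gap(\Omega)\asymp\lambda_1(\Omega)-\Lambda_pw^{-p}\asymp w^{-p}\,\Psi(w/L).
$$
In particular, $\gap(\Omega)\ge c(p)\,w^{-p}\,\Psi(w/D)$ without any thinness assumption.
\end{theorem}

\subsection{Critical exponent in higher dimensions}

Theorem~\ref{thm:size} improves the order in \eqref{eq:known} when $N=2$ and $p\le3/2$. The same transition takes place in every dimension.

\begin{theorem}\label{thm:critical}
Let $N\ge2$ and $1<p<\infty$. There exist $c,\theta>0$ depending only on $p$ and $N$ such that the following assertions hold:
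\begin{enumerate}
\item[\rm(i)] If $p>1+1/N$, then $\gap(\Omega)\asymp r^{-p}(r/D)^2$ for the cylinders $\Omega=(0,\ell)\times B$, where $\ell\ge1$ and $B$ is the unit ball of $\R^{N-1}$.
\item[\rm(ii)] If $p=1+1/N$, then $\gap(\Omega)\ge c\,r^{-p}(r/D)^2\log^\theta(D/r)$ for every bounded convex $\Omega$.
\item[\rm(iii)] If $p<1+1/N$, then $\gap(\Omega)\ge c\,r^{-p}(r/D)^{2-\theta}$ for every bounded convex $\Omega$.
\end{enumerate}
Thus, the order in \eqref{eq:known} is optimal if and only if $p>1+1/N$.
\end{theorem}

\begin{remark}
For $N=2$, the best values of $\theta$ are $1$ in (ii) and $3-2p$ in (iii). For $N\ge3$, we determine neither the best $\theta$ nor the counterpart of $C_p$.
\end{remark}

All three theorems rely on the remainder in Picone's identity. When $p<2$, this remainder is most sensitive to variations of $u$ at the points where the gradient of the first eigenfunction is small. For $p\le1+1/N$, a narrow tube of such points dominates the rest of the domain.

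\medskip
Section~\ref{sec:aux} gathers the auxiliary statements. In Section~\ref{sec:reduction}, we reduce the planar problem to a one-dimensional one, and Section~\ref{sec:planar} derives Theorems~\ref{thm:sharp} and~\ref{thm:size} from this reduction. Theorem~\ref{thm:critical} is proved in Section~\ref{sec:higher}. The constant $K_p$ is computed in Appendix~\ref{sec:cell}.

\section{Auxiliary results}\label{sec:aux}

\subsection{Picone's identity}

For $\xi,\eta\in\R^N$ and $z,t\ge0$, we put
$$
\B(\xi,\eta):=|\xi|^p-|\eta|^p-p|\eta|^{p-2}\eta\cdot(\xi-\eta),
\qquad
G(z,t):=(z+t)^{p-2}t^2,
$$
with $G(0,0)=0$. Both functions are $p$-homogeneous, $\B$ is strictly convex in $\xi$, and Taylor's formula gives the standard relation
\begin{equation}\label{eq:BG}
\B(\xi,\eta)\asymp G(|\eta|,|\xi-\eta|).
\end{equation}
Let $P:=\max\{2,p\}$. The quotient $G(z,t)/t$ is nondecreasing in $t$, and $G(z,t)/t^P$ is nonincreasing. Hence
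\begin{equation}\label{eq:Gscale}
(k-1)\,G(z,t)\le G(z,kt)\le(1+k^P)\,G(z,t)\quad\text{for all }k\ge0.
\end{equation}

\begin{lemma}\label{lem:picone}
Let $\varphi>0$ be the first eigenfunction of \eqref{eq:P}, and let $0\le u\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega)$. Then
$$
\int_\Omega\B(\nabla u,u\nabla\log\varphi)\le\int_\Omega|\nabla u|^p-\lambda_1(\Omega)\int_\Omega u^p.
$$
\end{lemma}
\begin{proof}
By \cite[Lemma~B.1]{BT}, the function $u^p/(\varphi+t)^{p-1}$ belongs to $W_0^{1,p}(\Omega)$ for any $t>0$, and its gradient is given by the usual rules. Picone's identity \cite{AH} reads
$$
\B\big(\nabla u,u\nabla\log(\varphi+t)\big)=|\nabla u|^p-|\nabla\varphi|^{p-2}\nabla\varphi\cdot\nabla\frac{u^p}{(\varphi+t)^{p-1}}.
$$
We integrate it, use the equation for $\varphi$, and let $t\to0$ by Fatou's lemma.
\end{proof}

Let $\phi>0$ be the first eigenfunction of $(0,1)$ with $\int_0^1\phi^p=1$. It is symmetric about $1/2$ and increases on $(0,1/2)$. We denote $Z:=\phi'/\phi$ and $F:=|Z|^{p-2}Z$. The equation for $\phi$ and its first integral give
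\begin{equation}\label{eq:first}
(p-1)|\phi'|^p+\Lambda_p\phi^p=p\Lambda_p,
\qquad
-F'=\Lambda_p+(p-1)|Z|^p=p\Lambda_p\phi^{-p}.
\end{equation}
For a function $u=u(s,y)\ge0$ on the strip $S:=\R\times(0,1)$ and $\eps>0$, we write $\nabla_\eps u:=(\eps u_s,u_y)$. In view of \eqref{eq:first}, Picone's identity takes the form
\begin{equation}\label{eq:strip}
|\nabla_\eps u|^p-\Lambda_pu^p=\B(\nabla_\eps u,uZe_2)+\partial_y(u^pF),\qquad e_2=(0,1).
\end{equation}
If $u(s,\cdot)\in W^{1,p}$ vanishes at $y=0$, then $u^p=o(y^{p-1})$, so that $u^pF\to0$ as $y\to0$. The same applies at $y=1$.

\subsection{Cell problem}

For $\kappa,z\in\R$, let
$$
b(\kappa,z):=\min_{\eta\in\R}\B\big((\kappa,\eta),(0,z)\big),
$$
and let $\eta(\kappa,z)$ be the unique minimum point. The function $b$ is even and convex in $\kappa$. By \eqref{eq:BG} and \eqref{eq:Gscale},
\begin{equation}\label{eq:b}
b(\kappa,z)\asymp G(|z|,|\kappa|),\qquad|\eta(\kappa,z)-z|\le C|\kappa|.
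\end{equation}
The next lemma is proved in Appendix~\ref{sec:cell}.

\begin{lemma}\label{lem:cell}
For any $\delta\in[0,1/2)$ there exists $K_{p,\delta}>0$ such that
$$
\lim_{\eps\to0}\frac1{\Psi(\eps)}\int_\delta^{1-\delta}b(\eps k,Z)\,\phi^p\,dy=K_{p,\delta}|k|^q\quad\text{for all }k\in\R.
$$
Moreover, $K_{p,\delta}\to K_{p,0}=K_p$ as $\delta\to0$.
\end{lemma}

\subsection{One-dimensional problem}\label{sec:1D}

Let $V:\R\to[0,\infty]$ be a convex function such that $V(s)\ge|s|$ for $|s|>1$ and the interior $I$ of $\{V<\infty\}$ is nonempty. We use the convention $\infty\cdot0=0$. Let $X$ be the set of nonnegative $\psi\in W^{1,q}(\R)$ with $\|\psi\|_q=1$ and
$$
\E(\psi):=\int_\R\big(a_p|\psi'|^q+p\Lambda_pV\psi^q\big)\,ds<\infty.
$$
Such functions vanish outside $I$. We define
$$
\mu_1:=\inf_X\E,\qquad
\mu_2:=\inf\big\{\max\{\E(\psi_1),\E(\psi_2)\}:\ \psi_1,\psi_2\in X,\ \psi_1\psi_2=0\big\}.
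$$

\begin{lemma}\label{lem:1D}
The following assertions hold:
\begin{enumerate}
\item[\rm(i)] $\mu_1$ and $\mu_2$ do not change if one admits only functions $\psi=\zeta^P$ with $0\le\zeta\in C_c^\infty(I)$.
\item[\rm(ii)] $0<\mu_1<\mu_2<\infty$.
\item[\rm(iii)] If $I$ is bounded, then $\mu_2-\mu_1\ge C_p|I|^{-q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Any $\psi\in X$ is approximated, together with its energy, by mollifications of $(\psi-t)_+$ which are compactly supported in $\{\psi>0\}$. If $0\le\psi\in C_c^\infty(I)$, then $\zeta=(\psi+t^P)^{1/P}-t$ is smooth and has the same support. Since $(\zeta^P)'=(\zeta/(\zeta+t))^{P-1}\psi'$, we have $\zeta^P\to\psi$ in $W^{1,q}(\R)$ as $t\to0$. Both operations preserve the relation $\psi_1\psi_2=0$.

(ii) By the growth of $V$, sublevel sets of $\E$ are compact in $L^q(\R)$. Thus, both infima are attained and $\mu_1>0$. Any minimizer for $\mu_1$ is positive in $I$ by the strong maximum principle, which excludes $\mu_2=\mu_1$.

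(iii) We exhaust $I$ by intervals compactly contained in it. By (i), the corresponding infima converge to $\mu_1$ and $\mu_2$. On each of these intervals, the infima are the first two eigenvalues, as in \eqref{eq:l12}, and Theorem~\ref{thm:CH} applies to the potential $p\Lambda_pV/a_p$.
\end{proof}

\section{Reduction to one dimension}\label{sec:reduction}

Let $N=2$, $w=1$, and $\Omega\subset S$. The symmetric body $\overline\Omega-\overline\Omega$ contains the closed unit disk, and in particular $e_2$. Hence, after a horizontal translation,
$$
\overline\Omega=\{(x,y):\ x\in J,\ d^-(x)\le y\le1-d^+(x)\},
$$
where $0\in J$ and $d^\pm\ge0$ are convex functions with $d^\pm(0)=0$. We put $d:=d^-+d^+$ in $J$ and $d:=\infty$ outside $J$. The function $t\mapsto|\{d\le t\}|$ is concave and nondecreasing on $[0,\infty)$, and it equals $|J|\ge1$ at $t=1$. Therefore, the equation \eqref{eq:L}, that is, $|\{d\le\Psi(1/L)\}|=L$, has a unique solution $L\in[1,D]$. By concavity, $L\ge\Psi(1/L)|J|\ge\Psi(1/L)(D-1)$, so $L\to\infty$ whenever $D\to\infty$.

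Consider a sequence of such domains $\Omega_n$ with $D_n\to\infty$, and denote
$$
\eps_n:=1/L_n,\qquad\Psi_n:=\Psi(\eps_n).
$$
We pass to the variable $s=\eps_nx$. Let $\widetilde\Omega_n\subset S$ be the image of $\Omega_n$, regard $d_n^\pm$, $d_n$ as functions of $s$, and set $V_n:=d_n/\Psi_n$. Then $V_n$ is convex, $V_n(0)=0$, and $\{V_n\le1\}$ is an interval of length $1$. In particular, $V_n(s)\ge|s|$ for $|s|>1$. Since $V_n$ is monotone on each half-axis, a subsequence converges pointwise to a function $V$ with the properties listed in Section~\ref{sec:1D}. On compact subsets of $I$, the convergence is uniform and the derivatives $V_n'$ are bounded for large $n$. Moreover,
\begin{equation}\label{eq:I}
|I|\le\liminf_{n\to\infty}D_n/L_n.
\end{equation}

\begin{proposition}\label{prop:limit}
Along this subsequence, $(\lambda_j(\Omega_n)-\Lambda_p)/\Psi_n\to\mu_j$ for $j=1,2$.
\end{proposition}

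The numbers $(\lambda_j(\Omega_n)-\Lambda_p)/\Psi_n$ are given by \eqref{eq:l12} with $\mathcal R$ replaced by
$$
E_n(u):=\frac1{\Psi_n}\int_S\big(|\nabla_{\eps_n}u|^p-\Lambda_pu^p\big)\,ds\,dy,
$$
where $0\le u\in W_0^{1,p}(\widetilde\Omega_n)$ and $\|u\|_p=1$. Hence Proposition~\ref{prop:limit} follows from Lemma~\ref{lem:1D}~(i) and the two lemmas below, since both of them preserve the disjointness of supports. In their proofs, constants are independent of $n$ but may depend on the other data.

\begin{lemma}\label{lem:liminf}
Let $0\le u_n\in W_0^{1,p}(\widetilde\Omega_n)$, $\|u_n\|_p=1$, and $E_n(u_n)\to E<\infty$. Then there exists $\psi\in X$ such that $\E(\psi)\le E$ and $u_n^p\to\psi^q(s)\phi^p(y)$ in $L^1(S)$, up to a subsequence.
\end{lemma}
\begin{proof}
Fix $\delta\in(0,1/2)$ and denote
$$
S_\delta:=\R\times(\delta,1-\delta),\qquad\rho_n:=(u_n/\phi)^p,\qquad\B_n:=\B(\nabla_{\eps_n}u_n,u_nZe_2).
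$$

\textit{Step 1. Splitting of the energy.}
For a fixed $s$, we integrate \eqref{eq:strip} over $(\delta,1-\delta)$. If $d_n^-<\delta$, then on $(d_n^-,\delta)$ we use the same identity with $Z(y-d_n^-)$ in place of $Z(y)$, and drop the nonnegative term $\B$. By \eqref{eq:first}, the boundary terms at $y=\delta$ add up to
$$
u_n^p(s,\delta)\big(F(\delta-d_n^-)-F(\delta)\big)\ge p\Lambda_p\,d_n^-\rho_n(s,\delta).
$$
If $d_n^-\ge\delta$, then $u_n(s,\cdot)=0$ on $[0,\delta]$, and both the boundary term and the right-hand side vanish. Arguing in the same way near $y=1$, we get
\begin{equation}\label{eq:split}
E_n(u_n)\ge\frac1{\Psi_n}\int_{S_\delta}\B_n+p\Lambda_p\int_\R V_n\min\{\rho_n(s,\delta),\rho_n(s,1-\delta)\}\,ds.
\end{equation}
On the other hand, the first eigenvalue of a vertical chord is $\Lambda_p(1-d_n)^{-p}\ge\Lambda_p(1+pd_n)$, and so $\int_SV_nu_n^p\le C$. Since also $\|\partial_yu_n\|_p\le C$, we have
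\begin{equation}\label{eq:tight}
\int_{S\cap\{|s|>R\}}u_n^p\le\frac CR\quad\text{for }R>1,
\qquad
\int_{S\setminus S_\delta}u_n^p\le C\delta^p,
\end{equation}
where $C$ is independent of $R$ and $\delta$.

\textit{Step 2. Compactness.}
For any $\vartheta>0$, we have $t^p\le\vartheta z^p+C_\vartheta G(z,t)$. Since $Z$ is bounded on $[\delta,1-\delta]$ and $\int_{S_\delta}\B_n\to0$, it follows from \eqref{eq:BG} that $\partial_yu_n-u_nZ\to0$ in $L^p(S_\delta)$. As $\partial_y\rho_n=p\phi^{-p}u_n^{p-1}(\partial_yu_n-u_nZ)$, we obtain
\begin{equation}\label{eq:osc}
\int_\R\operatorname*{osc}_{\delta\le y\le1-\delta}\rho_n\,ds\to0,
\qquad\text{and hence}\qquad
\int_\R\sup_{\delta\le y\le1-\delta}\rho_n\,ds\le C.
\end{equation}
Let $\omega_n(y):=G(|Z|,\eps_n)\phi^p/\Psi_n$. By \eqref{eq:b} and Lemma~\ref{lem:cell}, the integral of $\omega_n$ over $(\delta,1-\delta)$ is bounded and separated from zero. The first inequality in \eqref{eq:Gscale} with $k=|\partial_su_n|/u_n$ gives
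$$
\omega_n|\partial_s\rho_n|\le p\,\omega_n\rho_n+C\B_n/\Psi_n.
$$
Therefore, the averages of $\rho_n(s,\cdot)$ over $(\delta,1-\delta)$ with the weight $\omega_n$ are bounded in $W^{1,1}(\R)$. A subsequence of them converges in $L^1_{\rm loc}(\R)$ to some $\rho\in BV(\R)$. Together with \eqref{eq:tight} and \eqref{eq:osc}, this yields
\begin{equation}\label{eq:conv}
\int_\R\sup_{\delta\le y\le1-\delta}|\rho_n(s,y)-\rho(s)|\,ds\to0.
\end{equation}
Since \eqref{eq:osc} holds for every $\delta$, so does \eqref{eq:conv}, with the same $\rho$ and the same subsequence. Using \eqref{eq:tight} again, we see that $u_n^p\to\rho\,\phi^p$ in $L^1(S)$ and $\int_\R\rho=1$.

\textit{Step 3. Passage to the limit.}
Put $\beta_n(k,y):=b(\eps_nk,Z)\phi^p/\Psi_n$, and let $\beta_n'$ be its right derivative in $k$. By convexity and Lemma~\ref{lem:cell},
$$
\int_\delta^{1-\delta}\beta_n'(k,y)\,dy\to qK_{p,\delta}|k|^{q-2}k.
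$$
For a fixed $k$, the functions $\beta_n$ and $\beta_n'$ do not change sign, so they are bounded in $L^1(\delta,1-\delta)$. The definition of $b$ and its convexity imply that
$$
\frac{\B_n}{\Psi_n}\ge\rho_n\big(\beta_n(k,y)-k\beta_n'(k,y)\big)+\frac1p\,\beta_n'(k,y)\,\partial_s\rho_n
\quad\text{a.e.\ in }S_\delta.
$$
Take finitely many $k_i\in\R$ and $0\le\chi_i\in C_c^1(\R)$ with $\sum\chi_i\le1$. We multiply the last inequality for $k=k_i$ by $\chi_i(s)$, sum up, integrate by parts in $s$, and use \eqref{eq:conv}. This gives
$$
\liminf_{n\to\infty}\frac1{\Psi_n}\int_{S_\delta}\B_n
\ge K_{p,\delta}\sum_i\Big(\frac qp|k_i|^{q-2}k_i\int_\R\chi_i\,d\rho'-(q-1)|k_i|^q\int_\R\chi_i\rho\,ds\Big),
$$
where $\rho'$ is understood as a measure. Given $\tau\in C_c(\R)$, we choose finer and finer partitions of unity on its support, and let $|k_i|^{q-2}k_i$ be a value of $\tau$ on $\operatorname{supp}\chi_i$. With $q'=q/(q-1)$, we arrive at
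\begin{equation}\label{eq:dual}
\liminf_{n\to\infty}\frac1{\Psi_n}\int_{S_\delta}\B_n
\ge K_{p,\delta}\sup_{\tau\in C_c(\R)}\Big(\frac qp\int_\R\tau\,d\rho'-(q-1)\int_\R|\tau|^{q'}\rho\,ds\Big).
\end{equation}
The left-hand side is finite, so $\tau\mapsto\int\tau\,d\rho'$ is a bounded functional on $L^{q'}(\rho\,ds)$. Thus, $\rho'=pk\rho\,ds$ for a function $k\in L^q(\rho\,ds)$, and the supremum equals $\int|k|^q\rho\,ds$. Consequently, $\psi:=\rho^{1/q}\in W^{1,q}(\R)$ and the supremum is $(q/p)^q\int|\psi'|^q\,ds$.

By \eqref{eq:conv} and Fatou's lemma, the lower limit of the last term in \eqref{eq:split} is at least $p\Lambda_p\int V\psi^q\,ds$. Letting $\delta\to0$, we conclude that $\E(\psi)\le E$.
\end{proof}

\begin{lemma}\label{lem:limsup}
Let $\psi=\zeta^P\in X$ with $0\le\zeta\in C_c^\infty(I)$, and let $\vartheta>0$. Then for all large $n$ there exist $0\le u_n\in W_0^{1,p}(\widetilde\Omega_n)$, vanishing wherever $\psi(s)=0$, such that $\|u_n\|_p\to1$ and $\limsup E_n(u_n)\le\E(\psi)+\vartheta$.
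\end{lemma}
\begin{proof}
Let $v:=\psi^{q/p}\in C_c^1(I)$ and $k:=v'/v$ on $\{v>0\}$. The function $v^p(1+|k|^P)$ is bounded, and $K_p\int v^p|k|^q=a_p\int|\psi'|^q$.

\textit{Step 1. A test function in the strip.}
Take $\chi\in C_c^\infty(\{v>0\})$ with $0\le\chi\le1$. Given $t\in(0,1)$, we split $\chi$ into a finite sum of smooth nonnegative functions $\chi_i$, $i\ge1$, such that $|k-k_i|\le t$ on $\operatorname{supp}\chi_i$ for some constants $k_i$. Put $\chi_0:=1-\chi$, $k_0:=0$, and
$$
U_n(s,y):=v(s)\phi(y)\exp\Big(\sum_{i\ge1}\chi_i(s)\int_0^y\big(\eta(\eps_nk_i,Z)-Z\big)\,dy'\Big).
$$
By \eqref{eq:b}, the exponent and its gradient are $O(\eps_n)$. Hence $U_n\to v\phi$ and $|\nabla_{\eps_n}U_n|\to v|\phi'|$ uniformly, and
$$
\frac{\nabla_{\eps_n}U_n}{U_n}=\sum_{i\ge0}\chi_i\,\xi_i\quad\text{on }\{U_n>0\},
\qquad
\xi_i=\big(\eps_nk+O(\eps_n^2),\ \eta(\eps_nk_i,Z)\big).
$$
It follows from \eqref{eq:BG} and \eqref{eq:Gscale} that, for large $n$,
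$$
\B(\xi_0,Ze_2)\le C(p)(1+|k|^P)\,G(|Z|,\eps_n).
$$
For $i\ge1$ and $s\in\operatorname{supp}\chi_i$, the points $\xi_i$ and $(\eps_nk_i,\eta(\eps_nk_i,Z))$ lie within the distance $M\eps_n$ of $Ze_2$, where $M$ depends on $\chi$ but not on $t$. On the concentric ball of radius $2M\eps_n$, the nonnegative convex function $\B(\cdot,Ze_2)$ does not exceed $C_MG(|Z|,\eps_n)$. This bounds its Lipschitz constant on the smaller ball, and we get
$$
\B(\xi_i,Ze_2)\le b(\eps_nk_i,Z)+C_M(t+o(1))\,G(|Z|,\eps_n).
$$
Using \eqref{eq:strip}, the convexity of $\B$, \eqref{eq:b}, and Lemma~\ref{lem:cell} with $\delta=0$, we obtain
$$
\limsup_{n\to\infty}E_n(U_n)\le K_p\sum_{i\ge1}|k_i|^q\int\chi_iv^p+C_Mt+C(p)\int\chi_0v^p(1+|k|^P).
$$
Choosing first $\chi$ and then $t$, we make the right-hand side less than $a_p\int|\psi'|^q+\vartheta$.

\textit{Step 2. Fitting into the domain.}
Define
$$
u_n(s,y):=U_n\Big(s,\frac{y-d_n^-(s)}{1-d_n(s)}\Big),\qquad(s,y)\in\widetilde\Omega_n.
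$$
The derivatives of $d_n^-$ and $d_n^+$ have the same sign. Hence $d_n=O(\Psi_n)$ and $|(d_n^\pm)'|\le|d_n'|=O(\Psi_n)$ on $\operatorname{supp}v$. At the corresponding points, we thus have
$$
|\nabla_{\eps_n}u_n|\le\frac{1+C\eps_n\Psi_n}{1-d_n}\,|\nabla_{\eps_n}U_n|.
$$
The Jacobian of the change of variables is $1-d_n$. Therefore, $\|u_n\|_p\to1$ and
$$
E_n(u_n)\le E_n(U_n)+\int_SV_n\big((p-1)|\nabla_{\eps_n}U_n|^p+\Lambda_pU_n^p\big)+o(1).
$$
By \eqref{eq:first}, the last integral tends to $p\Lambda_p\int V\psi^q\,ds$.
\end{proof}

\section{Proofs of the planar results}\label{sec:planar}

By scaling, we may assume that $w=1$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take any sequence $\Omega_n$ with $D_n\to\infty$. We pass to a subsequence for which Proposition~\ref{prop:limit} applies and $D_n/L_n\to\ell_0\in[1,\infty]$. Then
$$
\frac{\gap(\Omega_n)}{\Psi(1/D_n)}=(\mu_2-\mu_1+o(1))\,\frac{\Psi(1/L_n)}{\Psi(1/D_n)}.
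$$
Since $\Psi(\eps)/\eps$ is nondecreasing, the last fraction is at least $D_n/L_n$. Thus, if $\ell_0=\infty$, the right-hand side tends to infinity by Lemma~\ref{lem:1D}~(ii). If $\ell_0<\infty$, it tends to $(\mu_2-\mu_1)\ell_0^q$, which is at least $C_p$ by \eqref{eq:I} and Lemma~\ref{lem:1D}~(iii). This proves \eqref{eq:sharp}.

For the rectangles $(0,\ell)\times(0,1)$, we have $L=\ell$, $I=(0,1)$, and $V=0$ in $I$. Hence $\mu_j=a_pj^q\Lambda_q$, which is \eqref{eq:rect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
It suffices to show that any sequence $\Omega_n$ has a subsequence along which $\gap(\Omega_n)/\Psi(1/L_n)$ and $(\lambda_1(\Omega_n)-\Lambda_p)/\Psi(1/L_n)$ have positive finite limits. If $D_n$ is unbounded, this follows from Proposition~\ref{prop:limit} and Lemma~\ref{lem:1D}~(ii).

If $D_n$ is bounded, we may assume that $L_n$ converges and that $\Omega_n$ converges in the Hausdorff sense to a bounded convex domain $\Omega\subset S$ of width $1$. The domain monotonicity and scaling of \eqref{eq:l12} give $\lambda_j(\Omega_n)\to\lambda_j(\Omega)$, and it remains to note that $\Lambda_p<\lambda_1(\Omega)<\lambda_2(\Omega)$.
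\end{proof}

\section{Higher dimensions. Proof of Theorem~\ref{thm:critical}}\label{sec:higher}

In this section, all constants depend only on $p$ and $N$.

\subsection{Case $p>1+1/N$}

Let $\Phi(y)$ be the positive first eigenfunction of $B$. It is radial, and integration of the radial equation gives $|\nabla\Phi(y)|\asymp|y|^{1/(p-1)}$ when $\Phi(0)=1$. The assumption on $p$ means that $(2-p)/(p-1)<N-1$, so $\int_B|\nabla\Phi|^{p-2}\Phi^2\,dy<\infty$. Take $u=\zeta^2(x/\ell)\Phi(y)$ with a fixed nonzero $\zeta\in C_c^\infty(0,1)$. Since $|\nabla u|^p-|\nabla_yu|^p=\B(\nabla u,(0,\nabla_yu))$, the estimates \eqref{eq:BG} and \eqref{eq:Gscale} yield
$$
\mathcal R(u)-\lambda_1(B)\le C\int_BG(|\nabla\log\Phi|,1/\ell)\,\Phi^p\,dy\le C\ell^{-2}.
$$
Using two functions $\zeta$ with disjoint supports and the inequality $\lambda_1(\Omega)\ge\lambda_1(B)$, we get $\gap(\Omega)\le C\ell^{-2}$. The opposite bound is \eqref{eq:known}.\qed

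\subsection{Case $p\le1+1/N$: preparation}

We rescale $\Omega$ so that $\lambda_1(\Omega)=1$. Then $r\asymp1$ and $\gamma:=\gap(\Omega)\le C$. Our task is to bound $D$ in terms of
$$
h:=1+D\sqrt\gamma.
$$
Write the first eigenfunction as $\varphi=e^{-W}$ with $\min W=0$, and put $W=\infty$ outside $\Omega$. The function $W$ is convex, see \cite{Sakaguchi} and, for nonsmooth domains, \cite{CH}. It belongs to $C^1(\Omega)$, tends to infinity at $\partial\Omega$, and is smooth where $\nabla W\ne0$.

\begin{lemma}\label{lem:flat}
There exists $c_0\in(0,1)$ with the following property. If $0<s\le c_0$, $z_0\in\Omega$, and $W(z_0)\le W+s^p$ in the closed unit ball centered at $z_0$, then any $z$ with $|z-z_0|\le c_0$ belongs to $\Omega$ and
$$
|\nabla W(z)|^{p-1}\le C\big(|z-z_0|+s^{p-1}\big).
$$
\end{lemma}
\begin{proof}
As in Ekeland's principle, let $z_1$ minimize $W+s|\cdot-z_0|$ over the unit ball. Then $|z_1-z_0|\le s^{p-1}<1$ and $|\nabla W(z_1)|\le s$. Put $a:=|\nabla W|^{p-1}$. Since $p<2$ and $W$ is convex, at the points where $a>0$ we have
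$$
|\nabla a|\le(p-1)|\nabla W|^{p-2}\Delta W\le\Delta_pW=1+(p-1)|\nabla W|^p.
$$
Thus, $|\nabla a|\le p$ on $\{0<a\le1\}$. Along any ray from $z_1$, we get $a(z)\le s^{p-1}+p|z-z_1|$ as long as the right-hand side is less than $1$. Meanwhile $W$ stays bounded, so the ray does not reach $\partial\Omega$. The claim follows for a sufficiently small $c_0$.
\end{proof}

We need the Poincar\'e inequality for log-concave measures, see \cite{KLS,SBobkov}. Let $\nu$ be a finite measure with a positive log-concave density on an open convex set, and let $\rad(\nu)^2$ be the $\nu$-average of the squared distance to its barycenter. If $f$ is locally Lipschitz and integrable, with the $\nu$-average $\bar f$, then
\begin{equation}\label{eq:KLS}
\int|f-\bar f|\,d\nu\le C\rad(\nu)\int|\nabla f|\,d\nu.
\end{equation}
Let $U$ be a convex function on $\R^k$ with $\min U=0$. For $t\ge1$, the set $\{U\le t\}$ is contained in the $t$-dilation of $\{U\le1\}$ about a minimum point. Therefore, if $\{U\le1\}$ has positive measure and diameter at most $R$, then $d\nu=e^{-pU}dy$ satisfies
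\begin{equation}\label{eq:rad}
\nu(\R^k)\le CR^k,\qquad\rad(\nu)\le CR.
\end{equation}
Finally, if $f\ge0$ vanishes on a set carrying at least half of the mass of $\nu$, then $0$ is a median of $f$, and so
\begin{equation}\label{eq:median}
\int f\,d\nu\le\int|f-\alpha|\,d\nu\quad\text{for every }\alpha\in\R.
\end{equation}

Denote $\Sigma_t:=\{W\le t\}$ and $d\mu:=e^{-pW}dz$. By John's theorem, we can choose the coordinates and numbers $\sigma_1\le\dots\le\sigma_N$ such that the box $Q=\prod_i[-\sigma_i,\sigma_i]$ satisfies
\begin{equation}\label{eq:John}
Q\subset\Sigma_1,\qquad\Sigma_t\subset CtQ\quad\text{for }t\ge1.
\end{equation}
Clearly, $\sigma_1\le r\le C$ and $\sigma_N\le D$.

Let $u$ be either the positive or the negative part of a fixed second eigenfunction, normalized by $\|u\|_p=1$. The function $f:=(u/\varphi)^p$ is locally Lipschitz in $\Omega$ and $\int f\,d\mu=1$. We set
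$$
\mathcal D:=f\,G\Big(|\nabla W|,\frac{|\nabla f|}{pf}\Big)\ \text{ on }\{f>0\},\qquad\mathcal D:=0\ \text{ on }\{f=0\}.
$$

\begin{lemma}\label{lem:local}
For both choices of $u$,
\begin{equation}\label{eq:energy}
\int\mathcal D\,d\mu\le C\gamma,\qquad\int|\nabla f|\,d\mu\le C\sqrt\gamma,
\end{equation}
and, with suitable $T=Ch\ge1$ and $\tau=c/h\le1/2$,
\begin{equation}\label{eq:core}
\int_{(1-\tau)\Sigma_T}f\,d\mu\ge\frac12.
\end{equation}
Moreover,
\begin{equation}\label{eq:sigmaN}
D\le Ch\,\sigma_N\qquad\text{and}\qquad h\le CD\sqrt\gamma.
\end{equation}
\end{lemma}
\begin{proof}
The first bound in \eqref{eq:energy} follows from Lemma~\ref{lem:picone} and \eqref{eq:BG}. Since $\B(\xi,\eta)\ge c|\eta|^p-C|\xi|^p$, the same lemma gives $\int u^p|\nabla W|^p\le C$. Put $t=|\nabla f|/(pf)$ on $\{f>0\}$. Then $ut\le|\nabla u|+u|\nabla W|$, and hence $\int f(|\nabla W|+t)^p\,d\mu\le C$. As $0<2-p<p$, we get
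$$
\Big(\int ft\,d\mu\Big)^2\le\int\mathcal D\,d\mu\int f(|\nabla W|+t)^{2-p}\,d\mu\le C\gamma,
$$
which is the second bound.

The function $u^p$ belongs to $W^{1,1}(\R^N)$, and the integral of
$$
z\cdot\nabla(u^p)=e^{-pW}z\cdot\nabla f-p\,u^p\,z\cdot\nabla W
$$
equals $-N$. By convexity, $z\cdot\nabla W\ge W-W(0)\ge W-1$. Together with \eqref{eq:energy}, these facts give
$$
\int Wu^p\le Ch,\qquad\int|z\cdot\nabla(u^p)|\le Ch.
$$
The first inequality implies $\int_{\Sigma_T}u^p\ge3/4$ for $T=Ch$ with a large $C$. By the second one,
$$
\frac d{da}\int_{a\Sigma_T}u^p=\frac1a\int_{a\Sigma_T}\big(Nu^p+z\cdot\nabla(u^p)\big)\le Ch\quad\text{for }a\in[1/2,1],
$$
and \eqref{eq:core} follows.

One of the two functions $f$ vanishes on at least half of the mass of $\mu$. For this function, \eqref{eq:KLS}--\eqref{eq:energy} give $1\le C\sigma_N\sqrt\gamma$, which implies both inequalities in \eqref{eq:sigmaN}.
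\end{proof}

\subsection{Case $p\le1+1/N$: comparison of consecutive scales}

Put $\beta:=(2-p)/(p-1)$. We have $\beta\ge N-1$, with equality exactly when $p=1+1/N$.

\begin{proposition}\label{prop:scales}
There exist $C_1\ge2$ and $M_1>0$ such that, for $1\le k\le N-1$ and $R:=C_1h(1+\sigma_k)$,
$$
\sigma_{k+1}\le R^{M_1}\ \text{ if }\beta>k,\qquad\log\sigma_{k+1}\le R^{M_1}\ \text{ if }\beta=k.
$$
\end{proposition}
\begin{proof}
We write $z=(y,x)\in\R^k\times\R^{N-k}$ and $\sigma:=\sigma_{k+1}$. By \eqref{eq:John}, we can fix $C_1$ so that $\Sigma_{T+1}\subset\{|y|\le R\}$. We may assume that $\sigma\ge R^M$ with a large $M=M(p,N)$, as otherwise there is nothing to prove. Since $R\ge2$, constant factors can be absorbed by increasing $M$. Notice that $h\le R$ and
\begin{equation}\label{eq:gamma}
\sqrt\gamma\le h/D\le R/\sigma.
\end{equation}

\textit{Step 1. A tube on which $\nabla W$ is small.}
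Let $g(x):=\min_yW(y,x)$, and let $Y(x)$ be the minimum point of least norm. The function $g$ is convex, and $\{g\le T\}$ is the projection of $\Sigma_T$. This set contains the ball of radius $\sigma$ centered at the origin, and $|Y|\le R$ on it. Let $O$ be the interior of $(1-\tau)\{g\le T\}$. By convexity, $0\le g\le T$ in the $\tau\sigma$-neighborhood of $O$. Consequently, $g$ is Lipschitz with the constant $Ch^2/\sigma$ in the $(\tau\sigma/2)$-neighborhood, and $\tau\sigma/2>R$ for large $M$.

Let $\widetilde Y$ be the convolution of $Y$ with a standard radial mollifier of radius $R$. Then $|\nabla\widetilde Y|\le C$ in $O$. For $x\in O$, Jensen's inequality gives
$$
W(\widetilde Y(x),x)\le g(x)+CRh^2/\sigma,
$$
while $W\ge g(x)-Ch^2/\sigma$ in the unit ball centered at $(\widetilde Y(x),x)$. Since $CR^3/\sigma\le\sigma^{-1/2}$, Lemma~\ref{lem:flat} applies at this point with $s:=\sigma^{-1/(2p)}$. Thus, at the points $(\widetilde Y(x)+y,x)$ with $x\in O$ and $|y|<c_0$, we have
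\begin{equation}\label{eq:tube}
W\le g(x)+C,\qquad(|\nabla W|+s)^{2-p}\le C\big(|y|+s^{p-1}\big)^\beta.
\end{equation}
Define
$$
A:=\int_{|y|<c_0}\big(|y|+s^{p-1}\big)^{-\beta}dy,
\qquad
\omega(y):=\frac1A\big(|y|+s^{p-1}\big)^{-\beta}\quad\text{for }|y|<c_0.
$$
Integrating over $\{|y|<c_0s^{p-1}\}$ and over the rest of the ball, respectively, we see that
\begin{equation}\label{eq:A}
A\ge c\,s^{-(p-1)(\beta-k)},\qquad\text{and}\qquad A\ge c\log\sigma\ \text{ if }\beta=k.
\end{equation}
In particular, $A\ge c$. Since $(p-1)k<1$, we also have $\omega\le Cs^{-(p-1)k}\le C\sigma^{1/2}$.

\textit{Step 2. Two averages of $f$.}
Let $\Pi:=\R^k\times O$. Of the two functions $f$, we select one which vanishes on at least half of the $\mu$-mass of $\Pi$. For $x\in O$, let $\bar f(x)$ be the average of $f(\cdot,x)$ with respect to $e^{-pW(y,x)}dy$, and let
$$
m(x):=\int_{|y|<c_0}f(\widetilde Y(x)+y,x)\,\omega(y)\,dy,\qquad d\nu:=e^{-pg}dx.
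$$
By \eqref{eq:tube} and \eqref{eq:rad},
\begin{equation}\label{eq:fiber}
c\,e^{-pg(x)}\le\int e^{-pW(y,x)}dy\le CR^ke^{-pg(x)}.
\end{equation}
Applying \eqref{eq:KLS} and \eqref{eq:rad} on each fiber, and then \eqref{eq:energy} and \eqref{eq:gamma}, we obtain
\begin{equation}\label{eq:fbar}
\int_\Pi|f-\bar f|\,d\mu\le CR\sqrt\gamma\le CR^2\sigma^{-1}.
\end{equation}
Together with the bound for $\omega$ and the first inequality in \eqref{eq:tube}, this gives
\begin{equation}\label{eq:mf}
\int_O|m-\bar f|\,d\nu\le CR^2\sigma^{-1/2}.
\end{equation}
Since $\int_O\bar f\,d\nu\le C$ by \eqref{eq:fiber}, we also have $\int_Om\,d\nu\le C$.

\textit{Step 3. The gradient of $m$.}
Put $\kappa:=\sqrt{\gamma/A}$, so that $\kappa\le CR/\sigma\le s$. Since $G(z,t)/t$ is nondecreasing in $t$,
$$
t\le\kappa+\kappa^{-1}(z+\kappa)^{2-p}\,G(z,t)\quad\text{for all }z,t\ge0.
$$
We take $z=|\nabla W|$ and $t=|\nabla f|/(pf)$. By \eqref{eq:tube}, on the tube we get
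$$
\omega|\nabla f|\le p\kappa\,\omega f+\frac{C}{\kappa A}\,\mathcal D.
$$
Recalling that $|\nabla\widetilde Y|\le C$ and using \eqref{eq:tube} and \eqref{eq:energy}, we deduce that
$$
\int_O|\nabla m|\,d\nu\le C\kappa\int_Om\,d\nu+\frac{C\gamma}{\kappa A}\le C\sqrt{\gamma/A}.
$$
The measure $\nu$ is log-concave on $O$, and $\operatorname{diam}O\le D$. Hence \eqref{eq:KLS} provides a constant $\alpha$ such that
\begin{equation}\label{eq:malpha}
\int_O|m-\alpha|\,d\nu\le CD\sqrt{\gamma/A}\le CRA^{-1/2}.
\end{equation}

\textit{Step 4. Conclusion.}
Combining \eqref{eq:core} and \eqref{eq:median} with \eqref{eq:fiber}--\eqref{eq:malpha}, we arrive at
$$
\frac12\le\int_\Pi f\,d\mu\le\int_\Pi|f-\alpha|\,d\mu\le CR^{k+2}\sigma^{-1/2}+CR^{k+1}A^{-1/2}.
$$
For large $M$, the first term on the right is less than $1/4$. Therefore, $A\le CR^{2k+2}$, and the claim follows from \eqref{eq:A} and the definition of $s$.
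\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical} {\rm(ii)} and {\rm(iii)}]
We start from $\sigma_1\le C$, apply Proposition~\ref{prop:scales} for $k=1,\dots,N-1$, and then use the first inequality in \eqref{eq:sigmaN}. The case $\beta=k$ occurs only at the last step and only for $p=1+1/N$. Thus, there exists $M_2=M_2(p,N)\ge1$ such that
$$
D/r\le Ch^{M_2}\ \text{ if }p<1+1/N,\qquad\log(D/r)\le Ch^{M_2}\ \text{ if }p=1+1/N.
$$
By the second inequality in \eqref{eq:sigmaN}, we have $\gamma\ge ch^2D^{-2}$. This gives both assertions with $\theta=2/M_2$.
\end{proof}

\appendix
\section{Asymptotics of the cell problem}\label{sec:cell}

\begin{proof}[Proof of Lemma~\ref{lem:cell}]
Denote $H(\kappa):=\int_\delta^{1-\delta}b(\kappa,Z)\phi^p\,dy$. The function $H$ is even, $H(0)=0$, and $\Psi(k\eps)/\Psi(\eps)\to k^q$ for $k>0$. Hence it is enough to find the limit of $H(\kappa)/\Psi(\kappa)$ as $\kappa\searrow0$. By \eqref{eq:first}, the substitution $z=Z(y)$ gives
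$$
H(\kappa)=2p\,\pi_p^p\int_0^{Z(\delta)}\frac{b(\kappa,z)\,z^{p-2}}{(\pi_p^p+z^p)^2}\,dz,\qquad Z(0):=\infty.
$$
The quadratic part of $\B((\kappa,\eta),(0,z))$ at $(0,z)$ is $\frac p2z^{p-2}\big(\kappa^2+(p-1)(\eta-z)^2\big)$. In view of \eqref{eq:b} and the homogeneity of $b$, it follows that
\begin{equation}\label{eq:taylor}
b(\kappa,z)=\Big(\frac p2+o(1)\Big)z^{p-2}\kappa^2\quad\text{as }\kappa/z\to0.
\end{equation}

Let $p>3/2$. We have $b(\kappa,z)\le C\kappa^2(1+z^{p-2})$ for $\kappa\le1$, so the dominated convergence theorem yields
$$
\frac{H(\kappa)}{\kappa^2}\to K_{p,\delta}:=p^2\pi_p^p\int_0^{Z(\delta)}\frac{z^{2p-4}}{(\pi_p^p+z^p)^2}\,dz.
$$
For $\delta=0$, the substitution $t=(z/\pi_p)^p$ turns this expression into
$$
p\,\pi_p^{p-3}\int_0^\infty\frac{t^{1-3/p}}{(1+t)^2}\,dt=p\,\pi_p^{p-3}\,\Gamma(2-3/p)\,\Gamma(3/p).
$$

Let $p=3/2$ and fix a large $M$. By \eqref{eq:b}, the regions $z<M\kappa$ and $z>1/M$ contribute $O(\kappa^2)$. By \eqref{eq:taylor}, the remaining region contributes $p^2\pi_p^{-p}\kappa^2\int_{M\kappa}^{1/M}dz/z$, up to a factor which tends to $1$ as $M\to\infty$, uniformly in $\kappa$. Thus, $K_{p,\delta}=p^2\pi_p^{-p}$ for every $\delta$.

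Finally, let $p<3/2$. Replacing $z$ by $\kappa z$, we obtain, for every $\delta$,
$$
\frac{H(\kappa)}{\kappa^{2p-1}}\to\frac p{\Lambda_p}\,\mathcal I,
\qquad
\mathcal I:=\int_\R b(1,z)\,dF,\quad F=|z|^{p-2}z.
$$
The integral converges by \eqref{eq:b}. The minimum point $\eta=\eta(\kappa,z)$ satisfies $F=(\kappa^2+\eta^2)^{p/2-1}\eta$, and $\partial_\kappa b=p\kappa(\kappa^2+\eta^2)^{p/2-1}$. We differentiate the identity $\int_\R b(\kappa,z)\,dF=\kappa^{2p-1}\mathcal I$ at $\kappa=1$, which is allowed by convexity, and take $\eta$ as the variable of integration:
$$
(2p-1)\,\mathcal I=p\int_\R(1+\eta^2)^{p-3}\big(1+(p-1)\eta^2\big)\,d\eta
=\frac{p\sqrt\pi\;\Gamma(3/2-p)}{2\,\Gamma(2-p)}.
$$
In the last step, we used the formula $\int_\R(1+\eta^2)^{-a}d\eta=\sqrt\pi\,\Gamma(a-1/2)/\Gamma(a)$ with $a=2-p$ and $a=3-p$. This gives the value of $K_p$ in \eqref{eq:Kp}.
\end{proof}

\end{document}
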